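\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fI}{\mathfrak i}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\real}{\mathbf R}\newcommand{\compl}{\mathbf C}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
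\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rea}{Re}\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Classification of elementary Poisson--Lie T--dualities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Poisson--Lie T--duality or plurality of a real Drinfeld double, of any dimension,
is up to an isomorphism of sigma models a composition of dualities of three kinds, each performed with
spectators. They are abelian T--duality, non--abelian T--duality for a simple group, and the duality
given by the doubles $\fs\oplus\fs$ and $\fs^\compl$ of a simple Lie algebra $\fs$. Between solvable
groups only abelian T--dualities are needed. We give complete invariants for equivalence under the
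first kind and under the first two kinds. In the latter case every double has finitely many classes.
We also determine which quadratic Lie algebras have a Lagrangian subalgebra and which have a
unimodular one.
\end{abstract}
\vskip 1cm
PACS codes: 02.20.Sv, 11.10.Lm, 11.25.Hf
\newpage

\section{Introduction}

T--duality of sigma models was found first for abelian groups of isometries \cite{Bu} and then for
non--abelian ones \cite{OQ}. Klim\v{c}\'{\i}k and \v{S}evera \cite{KS1} extended it to Poisson--Lie
T--duality, which is based on a Drinfeld double $\fd$ and does not require an isometry. Each Lagrangian
subalgebra of $\fd$ gives a sigma model, and all these models are dual to one another \cite{KS2,vU}.
To know the Poisson--Lie dualities is therefore to know the doubles and the ways in which their
Lagrangian subalgebras are related.

This problem has mostly been approached by making lists. \v{S}nobl and Hlavat\'y \cite{SH} sorted the
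six--dimensional real Manin triples into 22 classes of doubles, and \v{S}nobl \cite{Sn} described the
set of all Manin triples, the modular space, for the semisimple ones among them. Lists become very
difficult already in dimension eight \cite{HNP}. For complex reductive algebras of any dimension the
Lagrangian subalgebras and Manin triples are known from the work of Belavin and Drinfeld \cite{BD},
Karolinsky \cite{Ka} and Delorme \cite{De}.

One may ask instead for generators. L\"ust and Osten \cite{LO} studied analogues of the usual
generators of $O(n,n)$, and Hoare and Seibold \cite{HoS} studied dualization with respect to
subgroups. Bugden \cite{Bg} gave conditions under which a non--abelian T--duality is a chain of
abelian ones, and such chains are known for certain Yang--Baxter deformations \cite{OT,BW}. These
papers treat particular families of dualities and leave open what is needed to generate all of them.

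The present paper answers this question for real doubles of every dimension. Every Poisson--Lie
duality factorizes into elementary ones. Apart from abelian T--duality, these are attached to simple
Lie algebras and are all familiar. In particular, \emph{Poisson--Lie duality between solvable groups
is a sequence of abelian T--dualities}, even when the double is not solvable. This applies to 38 of
the 44 Manin triples listed in \cite{SH}. We decide exactly when two Lagrangian subalgebras are related
by abelian dualities, and when by abelian and non--abelian ones. We also find which quadratic Lie
algebras give a sigma model at all.

Section \ref{sec2} contains the definitions and Section \ref{sec3} the three theorems, which are proved
in Section \ref{sec4}. Appendix A translates the algebraic steps into transformations of sigma models.
Appendix B applies the results to the six--dimensional doubles.

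\section{Drinfeld doubles, frames, elementary dualities}\label{sec2}

Lie algebras are real and finite--dimensional unless stated otherwise. A Lie algebra $\fd$ is
\emph{quadratic} if it carries a nondegenerate symmetric ad--invariant form $\la .,.\ra$. A subspace
$U$ is isotropic, coisotropic or Lagrangian if $U\subset U^\perp$, $U\supset U^\perp$ or $U=U^\perp$,
respectively. We call a Lagrangian subalgebra a \emph{frame}. The algebra $\fd$ is a \emph{Drinfeld
double} if as a vector space it is the direct sum of two frames $\fg,\tilde\fg$, and
$(\fd,\fg,\tilde\fg)$ is then a Manin triple. We write $\fd^-$ for $\fd$ with the opposite form. For
any Lie algebra $\fq$ we write $T^*\fq=\fq\ltimes\fq^*$ for the semi--abelian double, in which $\fq$
and the abelian ideal $\fq^*$ are frames.

Let $D$ be a connected Lie group with Lie algebra $\fd$, and fix a maximal positive definite subspace
$\cE\subset\fd$. Every frame $\fl$ defines a sigma model on $D/L$, where $L$ is the connected subgroup
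with Lie algebra $\fl$ and the quotient is understood locally if $L$ is not closed. The formulas are
recalled in Appendix A. A Poisson--Lie duality, or plurality, is the passage from one frame to
another. For a Manin triple, the frames $\tilde\fg$ and $\fg$ give the usual models on $G$ and
$\tilde G$.

Two frames are \emph{conjugate} if $\fl'=\Ad_{h^{-1}}\fl$ for some $h\in D$. Right translation by $h$
is then an isomorphism of their sigma models, so conjugation only changes the base point in the target.

If $\fc\subset\fd$ is a coisotropic subalgebra, then $\fc^\perp$ is an ideal of $\fc$, and the
\emph{reduction}
\[ R(\fc)=\fc/\fc^\perp \]
is a quadratic Lie algebra. The difference between the numbers of positive and negative squares of the
form is the same for $R(\fc)$ as for $\fd$. A frame contained in $\fc$ contains $\fc^\perp$, so these
frames correspond bijectively to the frames of $R(\fc)$. The duality between two of them is a
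Poisson--Lie duality for the smaller algebra $R(\fc)$, with the coordinates of $D/C$ as spectators
(Proposition \ref{prop} in Appendix A).

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Type & $R(\fc)$ & First frame & Second frame \\ \hline\hline
A & $\real^{1,1}$, abelian & a null line & the other null line \\ \hline
N & $T^*\fs$ & $\fs$ & $\fs^*$ \\ \hline
P & $\fs\oplus\fs^-$ & the diagonal $\fs$ & any frame contained in a \\
  & or $\fs^\compl$ & or the real form $\fs$ & minimal parabolic subalgebra \\ \hline
X & $\fk\oplus\fk\oplus\fk^-\oplus\fk^-$ & $\{(x,y,x,y)\}$ & $\{(x,y,y,x)\}$ \\ \hline
\end{tabular}
\caption{Elementary dualities. Here $\fs$ is simple and $\fk$ is compact simple. The algebra
$\fs^\compl$ is required to be simple, and its form is a real multiple of the imaginary part of the
Killing form.}\label{tab1}
\end{table}

We say that two frames differ by a \emph{step} of type A, N, P or X if they lie in a common subalgebra
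$\fc$ such that $R(\fc)$ and their images in it, in one order or the other, are as in the
corresponding line of Table \ref{tab1}. A step of type A is Buscher's duality along one Killing vector.
A step of type N is non--abelian T--duality for a simple group of isometries, or its inverse. The
algebras of type P are those behind the $\lambda$-- and $\eta$--deformations \cite{Kl}. Type X
exchanges two compact factors, as in the canonical equivalence of doubly $\lambda$--deformed models
\cite{GSS}. It will not be needed for Drinfeld doubles.

A \emph{chain} from $\fl$ to $\fl'$ is a finite sequence of steps leading from $\fl$ to a conjugate
of $\fl'$. For any set of allowed types, being joined by a chain is an equivalence relation. Steps and
inner automorphisms of $R(\fc)$ lift to $\fd$, so a chain in a reduction lifts to a chain in $\fd$ with
steps of the same types.

\section{Method and result of classification}\label{sec3}

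The method is to push a frame into smaller and smaller coisotropic subalgebras. The first of them comes
from an isotropic ideal and has a reductive reduction. The next comes from a minimal parabolic
subalgebra of that reduction. The invariants we use are:
\begin{itemize}
\item the number $\mu(\fl)$ of simple ideals in a Levi factor of $\fl$;
\item the \emph{core} $\fl^\infty$, i.e.\ the last term of the derived series of $\fl$;
\item the sum $\cS$ of all simple ideals of $\fd$, which is a semisimple quadratic algebra.
\end{itemize}
The first two vanish exactly when $\fl$ is solvable. A frame is \emph{unimodular} if
$\tr(\ad x|_\fl)=0$ for all $x\in\fl$. This is the usual condition for compatibility of the duality
with the ordinary supergravity equations \cite{vU,SV}.

\begin{theorem}\label{th1}
Let $\fd$ be a real Drinfeld double.
\begin{enumerate}
\item Any two frames $\fl,\fl'$ are joined by a chain of at most $\dim\fd$ steps of types
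{\rm A, N, P}, of which at most $\mu(\fl)+\mu(\fl')$ are not of type {\rm A}. If $\fl$ and $\fl'$ are
unimodular, all frames of the chain can be taken unimodular.
\item The double has solvable frames, and any two of them are joined by a chain of steps of type
{\rm A}.
\item The least possible number of steps not of type {\rm A} in a chain from $\fl$ to a solvable frame
is $\mu(\fl)$.
\end{enumerate}
\end{theorem}

A parabolic subalgebra $\fp\subset\cS$ is coisotropic, and $R(\fp)$ is its reductive Levi quotient. Let
$\fm_\fp$ be the semisimple part of $R(\fp)$. A \emph{datum} of $\cS$ is a pair $(\fp,\fh)$, where
$\fp$ is parabolic and $\fh$ is a semisimple frame of $\fm_\fp$. We allow $\fp=\cS$, and we count the
zero algebra as semisimple. By Lemma \ref{l5} below, to give $\fh$ is to match some simple ideals of
$\fm_\fp$ in pairs, by isomorphisms reversing the sign of the form, and to choose isotropic real forms
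of all the others.

\begin{theorem}\label{th2}
Let $\fd$ be a quadratic Lie algebra that has a frame.
\begin{enumerate}
\item Two frames are joined by a chain of steps of type {\rm A} if and only if their cores are
conjugate.
\item The classes of frames under chains of steps of types {\rm A} and {\rm N} are in bijection with
the conjugacy classes of data of $\cS$. Their number is finite. There is only one class if $\fd$ has
no simple ideal or, more generally, if no two roots of $\cS^\compl$ have opposite squared lengths with
respect to $\la .,.\ra$.
\end{enumerate}
\end{theorem}

For a minimal parabolic subalgebra $\fp\subset\cS$ the algebra $\cK=\fm_\fp$ is compact. Its Dynkin
diagram consists of the black nodes of the Satake diagram of $\cS$. Write $\cK=\cK_+\oplus\cK_-$, where
the form is positive definite on the ideal $\cK_+$ and negative definite on the ideal $\cK_-$. Let
$f_{abc}$ be the components of the three--form $\la[.,.],.\ra$, with indices raised by $\la .,.\ra$.

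\begin{theorem}\label{th3}
Let $\fd$ be any quadratic Lie algebra.
\begin{enumerate}
\item It has a frame if and only if its signature is $(n,n)$ and there is an isomorphism
$\cK_+\to\cK_-$ reversing the sign of the form.
\item It has a unimodular frame if and only if, in addition, $f_{abc}f^{abc}=0$. In that case every
frame is at most one step of type {\rm A} away from a unimodular one.
\item Any two frames are joined by a chain of steps of types {\rm A, N, P, X}. None of the four types
can be omitted from this statement.
\end{enumerate}
\end{theorem}

\section{The proof of Theorems \ref{th1}--\ref{th3}}\label{sec4}

Some of the tools below are known, and we include their proofs in the form we need. Lemma \ref{l3}
belongs to the structure theory of quadratic Lie algebras \cite{MR,KO}. Lemmas \ref{l4} and \ref{l5}
adapt results of Karolinsky and Delorme \cite{Ka,De} to real algebras and coisotropic subalgebras. The
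eigenspace argument in Lemma \ref{l7} goes back to Belavin and Drinfeld \cite{BD}; for real simple
algebras compare \cite{CGR}. The factorization of Morita equivalences of fusion categories along
composition series \cite{ENO} is a finite analogue of Lemma \ref{l2}.

\subsection{Intersections of coisotropic subalgebras}

\begin{lemma}\label{l1}
Let $\fc,\fc'$ be coisotropic subalgebras of $\fd$. The images of $\fc\cap\fc'$ in $R(\fc)$ and in
$R(\fc')$ are coisotropic subalgebras with isomorphic reductions. In particular, for every frame $\fl$
the image of $\fl\cap\fc$ is a frame of $R(\fc)$, and $(\fl\cap\fc)+\fc^\perp$ is a frame of $\fd$.
\end{lemma}
\begin{proof}
Put $\fu=\fc\cap\fc'$. Then
\[ (\fu+\fc^\perp)^\perp=(\fc^\perp+\fc'^\perp)\cap\fc=\fc^\perp+(\fc'^\perp\cap\fc)
\subset\fu+\fc^\perp , \]
so the image of $\fu$ in $R(\fc)$ is coisotropic. The map from $\fu$ onto this image preserves the
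form. Hence the reduction of the image is $\fu/(\fu\cap\fu^\perp)$. This expression is symmetric in
$\fc$ and $\fc'$, and it is zero when $\fc'$ is a frame.
\end{proof}

\subsection{Isotropic ideals}

If $\fI$ is an isotropic ideal, then $\fI^\perp$ is an ideal and
$\la[\fI,\fI^\perp],\fd\ra=\la\fI,[\fI^\perp,\fd]\ra=0$. Thus $\fI$ is central in $\fI^\perp$, and in
particular abelian.

\begin{lemma}\label{l2}
Let $\fI$ be an isotropic ideal, $\fl$ a frame and $\fq=\fl/(\fl\cap\fI^\perp)$. One can pass from
$\fl$ to $(\fl\cap\fI^\perp)+\fI$ in at most $\dim\fI$ steps, of which $\mu(\fq)$ are of type {\rm N}
and the others of type {\rm A}. All frames on the way contain $\fl\cap\fI^\perp$, and they are
unimodular if $\fl$ is.
\end{lemma}
\begin{proof}
A composition series of $\fq$ gives subalgebras
\[ \fl=\fk_0\supset\fk_1\supset\dots\supset\fk_r=\fl\cap\fI^\perp , \]
each an ideal of the preceding one, with simple or one--dimensional quotients. Exactly $\mu(\fq)$ of
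the quotients are simple, and $r\le\dim\fd/\fI^\perp=\dim\fI$. Put
\[ \fI_j=\fI\cap\fk_j^\perp,\qquad \fl_j=\fk_j+\fI_j,\qquad \fc_j=\fk_j+\fI_{j+1}. \]
The abelian algebras $\fI_j$ and $\fI_{j+1}$ are invariant under $\fk_j$, so $\fl_j$ and $\fc_j$ are
subalgebras.

The form pairs $\fl/\fk_r$ nondegenerately with $\fI/(\fI\cap\fl)$. Hence $\fI_j/(\fI\cap\fl)$ is dual
to $\fl/\fk_j$. Since $\fk_j\cap\fI=\fI\cap\fl$, the isotropic subalgebra $\fl_j$ has the same dimension
as $\fl$ and is a frame. We have $\fl_0=\fl$, $\fl_r=\fk_r+\fI$ and $\fc_j=\fl_j+\fl_{j+1}$. The same
count of dimensions gives $\fc_j^\perp=\fk_{j+1}+\fI_j$. Therefore
\[ R(\fc_j)=(\fk_j/\fk_{j+1})\ltimes(\fI_{j+1}/\fI_j)=T^*(\fk_j/\fk_{j+1}), \]
and the two summands are the images of $\fl_j$ and $\fl_{j+1}$. This is a step of type N or A.

For $x\in\fI$ we have $(\ad x)^2=0$. For $x\in\fk_j$ the operator $\ad x$ maps $\fk_{m-1}$ to $\fk_m$
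for all $m\le j$. It is thus nilpotent on $\fl/\fk_j$ and on the dual module $\fl_j/\fk_j$, so its traces
on $\fl$, $\fk_j$ and $\fl_j$ agree. This proves the statement on unimodularity.
\end{proof}

In an abelian algebra of dimension $2n$ we may take for $\fI$ any frame. So two frames $\ft,\ft'$ of such
an algebra are joined by at most $n$ steps of type A, through frames containing $\ft\cap\ft'$.

\begin{lemma}\label{l3}
There is an orthogonal decomposition into ideals $\fd=\cS\oplus\fd_0$, and the radical of $\fd_0$ is
coisotropic in $\fd_0$. There is an isotropic ideal $\fI\subset\fd_0$ such that
$R(\fI^\perp)=\cS\oplus\cZ$ with $\cZ$ abelian.
\end{lemma}
\begin{proof}
The ideal $\cS\cap\cS^\perp$ is isotropic, hence abelian, hence zero. The complement $\fd_0=\cS^\perp$
has no simple ideals, and for the rest of the proof we work inside it. The module
$(\rad\fd_0)^\perp\cong(\fd_0/\rad\fd_0)^*$ is completely reducible, so it is a sum of minimal ideals.
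A minimal ideal is simple or abelian. Here they are all abelian, so
$(\rad\fd_0)^\perp\subset\rad\fd_0$.

Let $\fI$ be maximal among the isotropic ideals containing $(\rad\fd_0)^\perp$. Then
$\fI^\perp\subset\rad\fd_0$, so $\cZ=\fI^\perp/\fI$ is solvable. Its centre is $[\cZ,\cZ]^\perp$. The
subspace $[\cZ,\cZ]\cap[\cZ,\cZ]^\perp$ is isotropic and $\fd_0$--invariant, so it vanishes by the
maximality of $\fI$. Hence $\cZ$ is the direct sum of its centre and $[\cZ,\cZ]$. The latter is then
both perfect and solvable, so it is zero.
\end{proof}

From now on $\fI$ is a fixed ideal as in Lemma \ref{l3}, and $\fr=R(\fI^\perp)=\cS\oplus\cZ$. For a
coisotropic subalgebra $\fc\subset\fd$ we denote by $\fc^\fr$ the image of $\fc\cap\fI^\perp$ in $\fr$.

\subsection{Reductive algebras}

We identify parabolic subalgebras of $\cS$ with those of $\fr$ by adding $\cZ$, and use their standard
properties \cite[Chapter VII]{Kn}. They form finitely many conjugacy classes, and the minimal ones are
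all conjugate. Those contained in $\fp$ correspond to the parabolic subalgebras of the Levi quotient of
$\fp$. The subalgebra $\fp$ is minimal exactly when $\fm_\fp$ is compact.

Each parabolic $\fp\subset\fr$ is the sum of the eigenspaces with nonnegative eigenvalues of some
operator $\ad H$ diagonalizable over $\real$. Two eigenspaces are orthogonal unless their eigenvalues
are opposite. So $\fp^\perp$ is the sum $\fn$ of the eigenspaces with positive eigenvalues, and
$R(\fp)$ is the Levi quotient. It is the orthogonal sum of $\fm=\fm_\fp$ and its centre $\fz$. For
subspaces $\fh\subset\fm$ and $\ft\subset\fz$ we write
\[ (\fp;\fh,\ft) \]
for the preimage of $\fh\oplus\ft$ in $\fp$.

\begin{lemma}\label{l4}
Every coisotropic subalgebra $\fc\subset\fr$ equals $(\fp;\fh,\ft)$ for a unique parabolic $\fp$,
semisimple coisotropic subalgebra $\fh\subset\fm$ and coisotropic subspace $\ft\subset\fz$. Here $\fp$
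is the smallest parabolic subalgebra containing $\fc$. The reduction $R(\fc)=R(\fh)\oplus R(\ft)$ is
reductive, with semisimple part $R(\fh)$.
\end{lemma}
\begin{proof}
Choose $\fp$ minimal among the parabolic subalgebras containing $\fc$. Then
$\fn\subset\fc^\perp\subset\fc$. The subalgebra $\bar\fc=\fc/\fn$ of $R(\fp)$ is coisotropic and lies in
no proper parabolic subalgebra.

We use the following theorem of Borel and Tits \cite[\S3]{BT}. If $U$ is a unipotent $\real$--subgroup
of a connected semisimple algebraic $\real$--group, then some parabolic $\real$--subgroup contains the
normalizer of $U$ and has $U$ inside its unipotent radical. Take the smallest algebraic subgroup of the
adjoint group of $\fm$ whose Lie algebra contains $\ad\bar\fc$, and let $U$ be its unipotent radical.
If $U$ were nontrivial, $\bar\fc$ would lie in a proper parabolic subalgebra. So $U$ is trivial, and
$\bar\fc$ acts completely reducibly on $R(\fp)$.

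It follows that $\bar\fc=\fh\oplus\ft$, where $\fh$ is semisimple and the centre $\ft$ of $\bar\fc$ acts
by semisimple operators. But $\ft$ acts trivially on $\bar\fc$ and on
$R(\fp)/\bar\fc\cong(\bar\fc^\perp)^*$, so these operators are also nilpotent. Hence $\ft\subset\fz$.
Clearly $\fh\subset\fm$, and both $\fh$ and $\ft$ are coisotropic. The algebra $R(\fh)$ is a quotient of
$\fh$ and is thus semisimple.

For uniqueness, let $\fc=(\fp;\fh,\ft)$ with $\fh$ semisimple. Then $\rad\fc=\ft+\fn$, where $\fz$ is
identified with the centre of $\ker\ad H$. For $t\in\ft$ and $y\in\fn$, the operator $\ad(t+y)$ has the
same eigenvalues as the semisimple operator $\ad t$. So $\fn$ is the set of ad--nilpotent elements of
$\cS\cap\rad\fc$. This determines $\fp=\fn^\perp$, and then $\fh$ and $\ft$.
\end{proof}

\begin{lemma}\label{l5}
Let $\fh$ be a semisimple frame of a semisimple quadratic algebra $\fm$, with simple ideals
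$\fs_1,\dots,\fs_k$. Then $\fm$ is an orthogonal sum of ideals $\fe_1,\dots,\fe_k$, where $\fe_j$ is
$\fs_j\oplus\fs_j^-$ or $\fs_j^\compl$ and contains $\fs_j$ as in line {\rm P} of Table \ref{tab1}.
There are finitely many conjugacy classes of such $\fh$.
\end{lemma}
\begin{proof}
As an $\fh$--module, $\fm\cong\fh\oplus\fh^*\cong\bigoplus_j(\fs_j\oplus\fs_j)$. Let $\fe_j$ be the
isotypic component of $\fs_j$. It is the centralizer of $\bigoplus_{i\neq j}\fs_i$, hence a subalgebra.
For $i\ne j$, neither $\fs_i$ nor $\fs_j$ has nonzero invariants in $\fe_i\otimes\fe_j$, whereas each
irreducible submodule of $\fm$ is annihilated by one of them. So $[\fe_i,\fe_j]=0$. The $\fe_j$ are
therefore mutually orthogonal ideals, and $\fs_j$ is a frame of $\fe_j$.

The $\fs_j$--module $\fe_j$ has length two, so $\fe_j$ has one or two simple ideals. If it has two,
each is isomorphic to $\fs_j$ as a module, and $\fs_j$ projects isomorphically onto both. By isotropy,
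$\fs_j$ is the graph of an isomorphism reversing the sign of the form.

Let $\fe_j$ be simple. Either it is absolutely simple and the form is a multiple of its Killing form, or
it is a complex algebra and the form is $\Rea(\lambda\kappa)$, with $\kappa$ the complex Killing form.
By Cartan's criterion, the Killing form of a semisimple algebra does not vanish on a nonzero semisimple
subalgebra. This excludes the first case, and in the second it shows that $\fs_j$ is not a complex
subalgebra. The ideal $\fs_j\cap i\fs_j$ of $\fs_j$ is then zero, so $\fs_j$ is a real form. As $\kappa$
is real on it, $\lambda$ is imaginary.

Finally, there are finitely many ways to match simple ideals, a simple algebra has finitely many
automorphisms modulo inner ones, and a complex simple algebra has finitely many conjugacy classes of
real forms.
\end{proof}

\subsection{Solvable frames}

\begin{lemma}\label{l6}
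In any quadratic Lie algebra, two solvable frames are joined by a chain of steps of type {\rm A}. If a
solvable frame exists, then $\cK=0$, i.e.\ the minimal parabolic subalgebras of $\cS$ are solvable.
\end{lemma}
\begin{proof}
By Lemma \ref{l2}, steps of type A lead from a solvable frame $\fl$ to the preimage of $\fl^\fr$. Write
$\fl^\fr=(\fp;\fh,\ft)$ as in Lemma \ref{l4}. This algebra is solvable, so $\fh=0$. Since $\fh$ is a frame
of $\fm$, also $\fm=0$, and $\fp$ is solvable and minimal. After a conjugation, a second solvable frame
gives the same $\fp$. It remains to join two frames of the abelian algebra $R(\fp)$, which we have done
after Lemma \ref{l2}.
\end{proof}

\begin{lemma}\label{l7}
Every Drinfeld double has a solvable frame.
\end{lemma}
\begin{proof}
It suffices to find a solvable coisotropic subalgebra in each simple ideal $\fs$ of $\fd$. Indeed, by
Lemma \ref{l3} the sum of these subalgebras and $\rad\fd_0$ is then solvable and coisotropic, and by
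Lemma \ref{l1} it contains a frame. If $\fs$ is a complex algebra, a Borel subalgebra will do. So let
$\fs$ be absolutely simple. Its form is a multiple of the Killing form.

Let $(\fd,\fg,\tilde\fg)$ be a Manin triple. The projector $T$ onto $\fg$ along $\tilde\fg$ satisfies
\begin{equation}\label{rb}
[Tx,Ty]=T\big([Tx,y]+[x,Ty]-[x,y]\big),\qquad T+T^*=1 .
\end{equation}
The orthogonal projection $\pi:\fd\to\fs$ is a homomorphism, and $[z,y]=[\pi z,y]$ for $y\in\fs$. Hence
$\pi T|_\fs$ also satisfies (\ref{rb}), and we now denote this operator by $T$. Let
$V_\lambda\subset\fs^\compl$ be its generalized eigenspaces. By the second equation, $V_\lambda$ is
orthogonal to $V_\nu$ unless $\lambda+\nu=1$.

On $V_\lambda\otimes V_\nu$ consider the bracket $\beta$ and the commuting operators $U=T\otimes T$ and
$W=T\otimes1+1\otimes T-1$. The first equation reads $\beta U=T\beta W$. If $\lambda+\nu\neq1$, then
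$T\beta=\beta UW^{-1}$, so
\[ [V_\lambda,V_\nu]\subset V_{\lambda\nu/(\lambda+\nu-1)} . \]
If $\lambda+\nu=1$ and $\lambda\nu\ne0$, then $W$ is nilpotent, and $\beta=T^k\beta W^kU^{-k}=0$ for
large $k$. The function $a(\lambda)=\lambda/(\lambda-1)$ satisfies
\[ a\big(\lambda\nu/(\lambda+\nu-1)\big)=a(\lambda)a(\nu), \]
and $|a(\lambda)|\le1$ exactly when $\Rea\lambda\le\frac12$. It follows that
\[ \fb=\bigoplus_{\Rea\lambda\le1/2}V_\lambda \]
is a subalgebra. It is defined over $\real$, and it is coisotropic because $\fb^\perp$ is the sum of the
$V_\lambda$ with $\Rea\lambda<\frac12$.

The Killing form of $\fs^\compl$ vanishes on the subalgebra $\fb^\perp$, which is therefore solvable by
Cartan's criterion. On $\fb/\fb^\perp$, multiplication by $a(\lambda)$ on each $V_\lambda$ is a
diagonalizable automorphism without the eigenvalue $1$. The same holds on the quotient of
$\fb/\fb^\perp$ by its radical. But a diagonalizable automorphism of a nonzero semisimple algebra always
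fixes a nonzero vector \cite{BM}. So this quotient is zero and $\fb$ is solvable.
\end{proof}

\subsection{Factorization: the proof of Theorem \ref{th1}}\label{fact}

We first note when a frame $(\fp;\ff,\ft)$ is unimodular, where $\ff$ is any frame of $\fm$. The
character $x\mapsto\tr(\ad x|_\fn)$ of $\fp$ vanishes on $\fn$ and on $\fm$, so it is the scalar product
with a vector $\rho_\fp\in\fz$. Since $\ft=\ft^\perp$,
\begin{equation}\label{uni}
(\fp;\ff,\ft)\ \text{is unimodular}\iff \ff\ \text{is unimodular and}\ \rho_\fp\in\ft .
\end{equation}
The same criterion holds for the preimage of this frame in $\fd$, because $\fI$ is central in
$\fI^\perp$.

\begin{lemma}\label{l8}
Let $\fl$ be a frame of any quadratic algebra. At most $\dim\fI+\frac16\dim\cS$ steps of types
{\rm A, N, P} lead from $\fl$ to the preimage of a frame contained in a minimal parabolic subalgebra of
$\fr$. At most $\mu(\fl)$ of them are not of type {\rm A}. If $\fl$ is unimodular, so are all frames
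on the way.
\end{lemma}
\begin{proof}
Lemma \ref{l2} takes us to the preimage of $\fl^\fr=(\fp;\fh,\ft)$ and uses $\mu(\fq)$ steps of type N.
Decompose $\fh=\bigoplus_{j=1}^k\fs_j$ and $\fm=\bigoplus_{j=1}^k\fe_j$ by Lemma \ref{l5}. The number
$\mu$ is additive in extensions, and $\fl^\fr=(\fl\cap\fI^\perp)/(\fl\cap\fI)$. Hence
$\mu(\fl)=\mu(\fq)+k$. Also $6k\le\dim\cS$.

Each $\fe_j$ has a unimodular frame $\ff_j$ inside a minimal parabolic subalgebra $\fp_j$:
\begin{itemize}
\item If $\fe_j=\fs\oplus\fs^-$, take a minimal parabolic $\fp'\subset\fs$ with
$R(\fp')=\fm'\oplus\fz'$. Put $\fp_j=\fp'\oplus\fp'$ and
\[ \ff_j=\big(\fp_j;\ \{(x,x):x\in\fm'\},\ \{(y,-y):y\in\fz'\}\big). \]
The traces of $\ad(y,-y)$ on the two copies of $\fp'^\perp$ cancel.
\item If $\fe_j=\fs^\compl$, take a Borel subalgebra $\fp_j$ and a Cartan subalgebra in it, and let $\fa$
be the real span of the coroots. Put $\ff_j=i\fa+\fp_j^\perp$. The Killing form is real on $i\fa$ and the
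roots are imaginary on it, so $\ff_j$ is a unimodular frame.
\end{itemize}
Now replace the $\fs_j$ by the $\ff_j$, one at a time. The $j$--th replacement takes place in
\[ (\fp;\ \ff_1\oplus\dots\oplus\ff_{j-1}\oplus\fe_j\oplus\fs_{j+1}\oplus\dots\oplus\fs_k,\ \ft), \]
whose reduction is $\fe_j$. It is thus a step of type P, and by (\ref{uni}) it preserves unimodularity.
The last frame lies in the minimal parabolic subalgebra $(\fp;\bigoplus_j\fp_j,\fz)$.
\end{proof}

Apply Lemma \ref{l8} to two frames $\fl$ and $\fl'$. After a conjugation, the resulting frames of $\fr$
lie in the same minimal parabolic subalgebra $\fp$. By Lemma \ref{l4} they have the form
\begin{equation}\label{ends}
(\fp;\fh,\ft),\qquad(\fp;\fh',\ft'),
\end{equation}
where $\fh,\fh'$ are semisimple frames of $\cK$.

Let $\fd$ be a Drinfeld double. Lemmas \ref{l6} and \ref{l7} give part 2 of Theorem \ref{th1} and show
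that $\cK=0$. So the frames (\ref{ends}) are joined by at most $\frac12\dim\fz$ steps of type A, through
subspaces of $\fz$ containing $\ft\cap\ft'$. If $\fl$ and $\fl'$ are unimodular, then
$\rho_\fp\in\ft\cap\ft'$, and all these frames are unimodular by (\ref{uni}). The space $\fz$ is the sum
of $\cZ$ and a Cartan subalgebra of $\cS$, whose dimension is at most $\frac13\dim\cS$. The total number
of steps is therefore at most
\[ 2\dim\fI+\tfrac13\dim\cS+\tfrac12\dim\cZ+\tfrac16\dim\cS\ \le\ 2\dim\fI+\dim\cS+\dim\cZ=\dim\fd . \]
This proves part 1.

Since $\cK=0$, the frame reached in Lemma \ref{l8} is solvable, which gives the upper bound in part 3.
For the lower bound, note that $\mu(\fl)=\mu(\fc^\perp)+\mu(\fl/\fc^\perp)$ whenever $\fl\subset\fc$. So
steps of types A and X do not change $\mu$, and a step of type N changes it by one. In a step of type P,
the algebra $R(\fc)$ has a solvable frame by Lemmas \ref{l1} and \ref{l7}. By Lemma \ref{l6} its minimal
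parabolic subalgebras are solvable, and hence so is the second frame. Thus $\mu$ again changes by one.
Part 3 follows.

\subsection{Complete invariants: the proof of Theorem \ref{th2}}

\subsubsection{Steps of type A}
In such a step $[\fc,\fc]\subset\fc^\perp\subset\fl\subset\fc$, so $\fl^\infty=\fc^\infty$, and the same
holds for the other frame. Hence the conjugacy class of the core is an invariant.

Conversely, after a conjugation we may assume $\fl^\infty=\fl'^\infty=\fa$. The normalizer $\fc$ of
$\fa$ in $\fd$ contains both frames. Since $\fa$ is perfect and isotropic,
\[ \la\fc,\fa\ra=\la\fc,[\fa,\fa]\ra=\la[\fc,\fa],\fa\ra=0 . \]
So $\fa\subset\fc^\perp$, and the images of $\fl$ and $\fl'$ in $R(\fc)$ are solvable frames. Lemma
\ref{l6}, applied to $R(\fc)$, gives the required chain.

\subsubsection{Steps of types A and N}
To a frame $\fl$ with $\fl^\fr=(\fp;\fh,\ft)$ we assign the datum $(\fp,\fh)$. An inner automorphism of
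$\fd$ preserves $\fI$, and acts on $\fr$ by an inner automorphism of $\cS$ and an isometry of $\cZ$. So
conjugate frames have conjugate data.

Let $\fl,\fl'\subset\fc$ differ by a step of type A or N. We claim that $R(\fc^\fr)$ is abelian. The
image $\fu$ of $\fc\cap\fI^\perp$ in $R(\fc)$ is an ideal. By Lemma \ref{l1} it is coisotropic and
$R(\fu)\cong R(\fc^\fr)$. This proves the claim for type A. For type N, the ideals of $T^*\fs$ are $0$,
$\fs^*$ and $T^*\fs$. The first is not coisotropic. The last is excluded because $R(\fc^\fr)$ is
reductive by Lemma \ref{l4}, while $T^*\fs$ is not. So $\fu=\fs^*$ and $R(\fc^\fr)=0$.

By the claim, $\fc^\fr=(\fp;\fh,\ft_0)$ with $\fh$ a semisimple frame of $\fm$. Both $\fl^\fr$ and
$\fl'^\fr$ lie between $(\fp;\fh,\ft_0^\perp)$ and $(\fp;\fh,\ft_0)$. By the uniqueness in Lemma
\ref{l4}, both have the datum $(\fp,\fh)$.

Conversely, let two frames have the same datum. Lemma \ref{l2} takes them to the preimages of
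$(\fp;\fh,\ft)$ and $(\fp;\fh,\ft')$. These lie in $(\fp;\fh,\fz)$, whose reduction is abelian, so they
are joined by steps of type A. Every datum occurs: since $\fd$ and $\fm$ have split signature, so has
$\fz$, and a Lagrangian $\ft\subset\fz$ exists. The number of classes is finite by Lemma \ref{l5}.

If a datum has $\fh\neq0$, then by Lemma \ref{l5} two simple ideals of $\fm^\compl$ are related by an
isomorphism reversing the sign of the form. The roots of $\fm^\compl$ are roots of $\cS^\compl$, so two
of the latter have opposite squared lengths. If there are no such roots, every datum has $\fm=0$. Then
$\fp$ is minimal, and there is only one class.

\subsection{General quadratic algebras: the proof of Theorem \ref{th3}}

\subsubsection{Existence of frames and of chains}
The preimage in $\fd$ of a minimal parabolic subalgebra of $\fr$ has the reduction $\cK\oplus\fz$. By
Lemma \ref{l1}, $\fd$ has a frame if and only if $\cK\oplus\fz$ has one. This algebra has no proper
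parabolic subalgebras, so by Lemma \ref{l4} its frames are the sums $\fh\oplus\ft$ of a semisimple frame
of $\cK$ and a Lagrangian subspace of $\fz$. By Lemma \ref{l5}, the possible $\fh$ are exactly the graphs
of the isomorphisms $\cK_+\to\cK_-$ that reverse the sign of the form. When such an isomorphism exists,
$\fz$ has split signature if and only if $\fd$ has. This proves part 1.

For part 3 it remains to join the frames (\ref{ends}). Steps of type A change $\ft$ to $\ft'$. The
graphs $\fh$ and $\fh'$ differ by an isometric automorphism of $\cK_+$. This is a product of
automorphisms of single simple ideals and of involutions exchanging two isometric simple ideals. The
former give steps of type P and the latter steps of type X.

In the algebras of lines A, N and P of Table \ref{tab1} the first frame is a maximal subalgebra, so every
step starting from it has $\fc=\fd$. The examples $\real^{1,1}$, $T^*so(3)$ and $so(3)^\compl$ thus show
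that these three types are needed. In the algebra of line X every frame matches the two positive simple
ideals with the two negative ones. In a step with $\fc\neq\fd$ the two frames share the nonzero ideal
$\fc^\perp$, so they give the same matching. Hence type X is needed too.

\subsubsection{Unimodular frames}
Let $X_i$ be a basis of a frame $\fl$, and let $Y^i$ be the dual basis of an isotropic complement, which
need not be a subalgebra. Put
\[ {f_{ij}}^k=\la[X_i,X_j],Y^k\ra,\quad {\tilde f^{ij}}{}_k=\la[Y^i,Y^j],X_k\ra,\quad
\chi_k={f_{ki}}^i,\quad \tilde\chi^k={\tilde f^{ki}}{}_i . \]
The Jacobi identity for $X_i,X_j,Y^l$, paired with $Y^m$, reads
\[ {f_{ij}}^k{\tilde f^{lm}}{}_k={f_{ik}}^l{\tilde f^{km}}{}_j+{f_{ik}}^m{\tilde f^{lk}}{}_j
-{f_{jk}}^l{\tilde f^{km}}{}_i-{f_{jk}}^m{\tilde f^{lk}}{}_i . \]
Contracting $l$ with $i$ and $m$ with $j$ gives
${f_{ij}}^k{\tilde f^{ij}}{}_k=2\chi_k\tilde\chi^k$. The three--form vanishes on $\fl$, so
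\[ f_{abc}f^{abc}=6{f_{ij}}^k{\tilde f^{ij}}{}_k=12\,\chi_k\tilde\chi^k . \]
The frame is unimodular exactly when the character $\chi$ is zero. So the condition in part 2 is
necessary.

Suppose that $f_{abc}f^{abc}=0$ and $\chi\ne0$. Choose the basis so that $\chi_1=1$ and $X_2,\dots,X_n$
span $\fa=\ker\chi$. Then $\tilde\chi^1=0$. Put $\fc=\fa^\perp=\fl+\real Y^1$. We have
$[\fl,\fl]\subset\fa$. Hence $[Y^1,\fl]$ is orthogonal to $\fl$ as well as to $Y^1$, and
$[\fc,\fc]\subset\fa$. So $\fl'=\fa+\real Y^1$ is a frame that differs from $\fl$ by a step of type A.
For $x\in\fa$ the traces of $\ad x$ on $\fl'$, $\fa$ and $\fl$ agree, and equal $\chi(x)=0$. Finally
\[ \tr(\ad Y^1|_{\fl'})=\sum_{j\ge2}\la[Y^1,X_j],Y^j\ra=-\tilde\chi^1=0 . \]
Thus $\fl'$ is unimodular.
\smallskip

\noindent{\bf Q.E.D.}

\section{Conclusions}

We have found generators for the Poisson--Lie T--dualities of all real Drinfeld doubles. Each double has
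a solvable frame, unique up to abelian T--dualities and conjugation. Any other frame is reached from it
by abelian dualities and one further duality for each simple factor of that frame. Modulo the dualities
that come from isometries, the frames of a double fall into finitely many classes, and these depend only
on its simple ideals. The doubles themselves become more varied as the dimension grows, but no new kind
of elementary duality appears.

We mention two consequences. A homogeneous Yang--Baxter deformation of a principal chiral model is the
change of frame in $T^*\fg$ from $\fg^*$ to the graph of an $r$--matrix \cite{LO}. The graph is an
extension of the image of $r$ by an abelian ideal. Whenever this image is solvable, the deformation is
therefore a chain of abelian T--dualities, as was known in special cases \cite{OT,BW}. Secondly, a
quadratic Lie algebra of signature $(n,n)$ describes a gauging of half--maximal supergravity, and a
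unimodular frame is the input for realizing it on a geometric background \cite{DFMR,SV,HaS}. The
necessity of $f_{abc}f^{abc}=0$ is well known in that setting. Theorem \ref{th3} shows that the only
other obstruction to a unimodular frame can be read off from the Satake diagrams and levels of the
simple ideals.

Our statements about sigma models are classical and local. The intermediate frames of a chain need not
belong to Manin triples, so their models may carry a Wess--Zumino term. For targets of indefinite
signature the formulas of Appendix A hold wherever the intermediate models are nonsingular. The
invariants of Theorem \ref{th2} concern chains inside one double, and do not exclude further dualities
due to accidental symmetries of a particular $\cE$.

\section{Appendix A: Sigma models}

\subsection*{The model of a frame}
We recall the construction of \cite{KS1,KS2}. Identify $T_gD$ with $\fd$ by $\theta=g^{-1}dg$. Let $P_g$
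be the projector onto the frame $\fl$ along $\Ad_{g^{-1}}\cE$, and put
\begin{equation}\label{model}
F(u,v)=\tfrac12\la u,v\ra-\la P_gu,v\ra,\qquad \eta(u,v,w)=\tfrac12\la u,[v,w]\ra .
\end{equation}
The tensor $F$ is invariant under the right action of $L$, and
\begin{equation}\label{vert}
F(u,v)=-F(v,u)=-\tfrac12\la u,v\ra\qquad\text{for }u\in\fl .
\end{equation}
Let $G$ and $B$ be the symmetric and skew parts of $F$. By (\ref{vert}), $G$ and the closed form
$H=dB+\eta$ descend to $D/L$. They are the Riemannian metric and the flux of the model.

A model with spectators $x\in\real^m$ for a quadratic algebra $\fe$ is given by maximal positive
subspaces $\cE(x)$ of $\hat\fe=\real^m\oplus\real^{m*}\oplus\fe$. For a frame $\ff\subset\fe$ one uses
(\ref{model}) with the frame $\real^{m*}\oplus\ff$ of $\hat\fe$ and with tangent vectors in
$\real^m\oplus\fe$. We denote the resulting tensor by $\hat F$. For $\fe=T^*\fs$, the frame $\fs^*$ gives
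a model with a free isometric action of $\fs$, and the frame $\fs$ gives its non--abelian dual
\cite{KS1}.

The following proposition is a local form of the description of Poisson--Lie duality by Courant
algebroids \cite{Se,SV}. We give a direct proof.

\begin{proposition}\label{prop}
Let $\fc\subset\fd$ be a coisotropic subalgebra of codimension $m$. Near any point of $D$ there is a
family $\cE(x)$ such that, for all frames $\fl\subset\fc$ at once, the model of $\fl$ is the model with
$m$ spectators of the frame $\fl/\fc^\perp$ of $\fe=R(\fc)$.
\end{proposition}
\begin{proof}
Write locally $g=s(x)c$, where $c\in C$ and $s$ is a section of $D\to D/C$. Put $\sigma=s^{-1}ds$, and
denote images in the reduction by a bar. Define $\Psi_x:\fd\to\hat\fe$ by
\[ \Psi_x\big(\sigma(\xi)+u\big)=\xi+\big\la u+\tfrac12\sigma(\xi),\sigma(\cdot)\big\ra+\bar u,
\qquad \xi\in\real^m,\ u\in\fc . \]
This is an isometry, and it maps $\Ad_c\fl$ onto $\real^{m*}\oplus\Ad_{\bar c}\bar\fl$. Put
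$\cE(x)=\Psi_x\Ad_{s(x)^{-1}}\cE$.

On a tangent vector $(\xi,u)$, where $u=\delta c\,c^{-1}$, the form $\Ad_c\theta$ has the value
$\sigma(\xi)+u$. Apply $\Psi_x\Ad_c$ to all terms of (\ref{model}), and treat the
$\real^{m*}$--components by (\ref{vert}). The result is $F=\hat F+\gamma$, where
\[ \gamma\big((\xi,u),(\zeta,v)\big)=\tfrac12\la\sigma(\xi),v\ra-\tfrac12\la\sigma(\zeta),u\ra . \]
The Polyakov--Wiegmann identity gives $\eta=s^*\eta+\bar\eta-d\gamma$, where $\bar\eta$ is the
three--form of $\fe$. Hence the two metrics agree, and the two fluxes differ by $s^*\eta$. Locally
$s^*\eta=db$ for a two--form $b(x)$. Applying the isometry $\xi\mapsto\xi+b(\xi,\cdot)$ to $\cE(x)$ adds
$b$ to $\hat F$ for every frame, and removes the difference.
\end{proof}

The proof only uses that $\cE$ is constant along the cosets of $C$. So the factorization also holds for
models that have spectators from the start.

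\subsection*{Steps of type A}
Let $\fe$ be spanned by null vectors $a,a'$ with $\la a,a'\ra=1$. The frame $\real a$ gives a model with
coordinates $x^i,y$, where $\partial_y=a'$. The frame $\real a'$ gives a model with coordinates
$x^i,y'$, where $\partial_{y'}=a$. Their tensors $E$ and $E'$, the restrictions of the two $\hat F$,
depend only on $x$. By (\ref{model}), $\cE(x)$ is the graph $\{w+E(w,\cdot)\}$ over
$\real^m\oplus\real a'$, and also the graph of $E'$ over $\real^m\oplus\real a$. Comparing the two gives
\[ E'_{y'y'}=\frac1{E_{yy}},\quad E'_{y'j}=\frac{E_{yj}}{E_{yy}},\quad
E'_{iy'}=-\frac{E_{iy}}{E_{yy}},\quad E'_{ij}=E_{ij}-\frac{E_{iy}E_{yj}}{E_{yy}} , \]
where $E_{yy}>0$. These are the Buscher rules \cite{Bu}.

\section{Appendix B: Six--dimensional doubles}

We use the numbering of the 22 classes in \cite[Theorem 1]{SH}. A three--dimensional frame is either
solvable or simple. By Theorem \ref{th2}, the classes under steps of type A are the class of all
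solvable frames and the conjugacy classes of simple frames.

In the semisimple doubles 1--4 the simple frames are given by Lemma \ref{l5}. Double 1 has the real
forms $su(2)$ and $sl(2,\real)$. Double 2 has the graphs of inner and of outer automorphisms of
$sl(2,\real)$. Doubles 3 and 4 have none, since their two coefficients $\alpha,\beta$, computed in
\cite{SH}, are not opposite. In doubles 5--8 a simple frame must be a Levi factor. All Levi factors are
conjugate, and they are isotropic only in doubles 5 and 6. Doubles 9--22 are solvable. The result is
Table \ref{tab2}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Number in \cite{SH} & Double & Classes under A & Classes under A, N \\ \hline\hline
1 & $sl(2,\real)^\compl$ & 3 & 3 \\ \hline
2 & $sl(2,\real)\oplus sl(2,\real)^-$ & 3 & 3 \\ \hline
5 & $T^*so(3)$ & 2 & 1 \\ \hline
6 & $T^*sl(2,\real)$ & 2 & 1 \\ \hline
the other 18 & & 1 & 1 \\ \hline
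\end{tabular}
\caption{Numbers of classes of frames in dimension six.}\label{tab2}
\end{table}

As an example take the Manin triple $(7_0|4|b)$, whose double is not solvable. Its nonzero brackets
in $\fg$ and $\tilde\fg$ are
\[ [X_2,X_3]=X_1,\quad [X_3,X_1]=X_2,\quad
[\tilde X^1,\tilde X^2]=b(\tilde X^3-\tilde X^2),\quad [\tilde X^3,\tilde X^1]=b\tilde X^3 . \]
The three--form $\la[.,.],.\ra$ vanishes on the sum $\fc$ of any two neighbours in the sequence
\[ \fg,\qquad \spn\{X_1,X_2,\tilde X^3\},\qquad \spn\{X_1,\tilde X^2,\tilde X^3\},\qquad \tilde\fg . \]
This means that $[\fc,\fc]\subset\fc^\perp$. The Poisson--Lie duality of this triple is therefore the
composition of three Buscher dualities.

\end{document}
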